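\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Bb}{\overline{\mathcal{B}}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{\sc Remark}

\title{Realisation theory of cohomological field theories}
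\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every non-zero operation of an operad acts non-trivially on some algebra. We show that this fails for the homology of the moduli spaces of stable curves, viewed as a modular operad or as a properad. As a consequence, the class of the bielliptic locus in genus $12$, and infinitely many other bielliptic classes, cannot be obtained from cohomological field theories, even with odd states. For all $g\geqslant 3$ and $2g+n\geqslant 24$, we obtain a non-zero tautological class on $\Mb_{g,n}$ which integrates to zero against every such theory. The obstruction is the trace of a nilpotent operator. In the other direction, on a moduli space of pointed curves, every class which vanishes on the non-separating boundary divisor is a value of a cohomological field theory, and every class appears over an Artin ring.
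\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\paragraph*{\bf The realisation problem}
An algebraic structure whose operations have several inputs and several outputs is a gebra over a properad. The homotopy versions of such structures are the Maurer--Cartan elements of a convolution algebra. Campos--Vallette \cite{CV25} integrate this algebra explicitly, which describes the morphisms of its Deligne groupoid. Here we ask a question about the objects: \emph{how much of a properad is seen by its gebras?}

\medskip

For an operad, free algebras see everything. For properads and modular operads, which allow compositions along graphs with cycles, there are no free gebras in general. We study the question for the homology of the moduli spaces $\Mb_{g,n}$ of stable curves. Its gebras are the cohomological field theories (CohFTs) of Kontsevich--Manin \cite{KM94}, whose deformation theory is developed in \cite{DSVV20}. They include Gromov--Witten theories, Witten's $r$-spin classes, and the Chern characters of Verlinde bundles. The question becomes:
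\begin{center}
\emph{is every cohomology class of $\Mb_{g,n}$ a linear combination of values of CohFTs?}
\end{center}
We call such classes \emph{realisable}. We prove that the answer is negative in every genus $g\geqslant 3$, already for classes of algebraic cycles.

\medskip

\paragraph*{\bf Context and earlier work}
By Teleman's classification \cite{Tel12}, semisimple CohFTs take only tautological values. Levine--Pandharipande conjecture the same for the Gromov--Witten theory of every smooth projective variety, see \cite{LP09,ABPZ21}. This conjecture does not follow from the axioms. Indeed, Pandharipande--Zvonkine \cite{PZ19} realise every class which vanishes on the whole boundary and satisfies a parity condition, for instance the holomorphic $11$-form on $\Mb_{1,11}$.

\medskip

The basic non-tautological \emph{algebraic} classes are the bielliptic loci of Graber--Pandharipande \cite{GP03} and van Zelm \cite{vZ18}, see also \cite{ACC24}. They are detected by an odd K\"unneth component in their restriction to a product $\Mb_{1,k}\times\Mb_{1,k}$. This shows at once that they are not values of theories with a purely even state space. It gives no information in the presence of odd states, since the odd classes involved are precisely among those realised in \cite{PZ19}.

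\medskip

On the operadic side, Randal-Williams observed that a prop can fail to be detected by its gebras, see \cite[Example~2.12]{Wah16}. His example imposes a relation which forces every gebra to be zero. The properad considered below has many gebras, and nothing is imposed on it.

\medskip

\paragraph*{\bf Nilpotent operations and their traces}
Our starting point is a relation in genus $2$. Let $S_f\subset H^k(\Mb_{1,k})$ be the plane attached to a cuspidal eigenform $f$ of weight $k+1$. Gluing any element of $S_f$ to a second copy of itself along one node gives zero (Proposition~\ref{prop:cusp}). It follows that, in any gebra, the operators obtained by composing two elements of $S_f$ square to zero. Their traces therefore vanish. But in the homology of the moduli spaces, the corresponding trace is not zero, because it meets the bielliptic locus.

\medskip

Let $\Bb_{g,m}\subset\Mb_{g,2m}$ be the closure of the locus of double covers of genus $1$ curves with $m$ marked pairs of conjugate points. The first main result is the following.

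\medskip

\textbf{Theorem \ref{thm:bielliptic}.}
\emph{Let $g\geqslant 3$ and $m\geqslant 0$ be such that $g+m$ is equal to $12$ or is an even number at least $16$. The class $[\Bb_{g,m}]$ is not realisable. Its restriction to $\M_{g,2m}$ is not the restriction of a realisable class either.}

\medskip

This applies to the bielliptic locus in $\M_{12}$, and in $\M_g$ for all even $g\geqslant 16$. No assumption is made on the theories: they need not have a unit, a grading by the integers, or a geometric origin.

\medskip

The classes which separate the bielliptic loci from all CohFTs lead to the second main result.

\medskip

\textbf{Theorem \ref{thm:equations}.}
\emph{For all $g\geqslant 3$ and $n\geqslant 0$ with $2g+n\geqslant 24$, there is a non-zero tautological class $\alpha\in H^*(\Mb_{g,n})$ such that
\[\int_{\Mb_{g,n+l}}\pi^*\alpha\cdot\psi_{n+1}^{a_1}\cdots\psi_{n+l}^{a_l}\cdot\Omega_{g,n+l}(v_1,\ldots,v_n,w_1,\ldots,w_l)=0\]
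for every CohFT $\Omega$ over a reduced ring, all $l,a_1,\ldots,a_l\geqslant 0$, all vectors $v_i$, and all even vectors $w_j$. Here $\pi$ forgets the last $l$ points.}

\medskip

The proofs use two things: a cycle in a graph, and the absence of nilpotents in the ground ring. We show that both are needed, for every modular operad. Over Artin rings, every operation with at least one leg is detected (Proposition~\ref{prop:Artin}). Over a field, every such operation which is not a trace is detected (Theorem~\ref{thm:finite}). For moduli spaces of curves, the latter statement extends the theorem of Pandharipande--Zvonkine as follows.

\medskip

\textbf{Theorem \ref{thm:positive}.}
\emph{Let $n\geqslant 1$. Every class in $H^*(\Mb_{g,n})$ whose pullback to $\Mb_{g-1,n+2}$ vanishes is a value of a CohFT with unit. In particular, this holds for every multiple of $\lambda_g$.}

\medskip

\paragraph*{\bf Applications}
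The bielliptic classes above are not linear combinations of Gromov--Witten classes, whatever the target. This is a consequence of the Levine--Pandharipande conjecture which now holds unconditionally.

Every tautological relation gives a universal equation for Gromov--Witten invariants \cite{FSZ10}. Theorem~\ref{thm:equations} gives universal equations attached to tautological classes which are \emph{not} zero. Non-zero tautological classes orthogonal to the tautological ring were found in genus $2$ by Petersen--Tommasi \cite{PT14,Pet16} and in the above range by Canning \cite{Can24}. They give equations for semisimple theories. The new point is that such classes can give equations for all theories.

Finally, the properad of stable curves has an operation which vanishes on all its gebras, including infinite dimensional ones, and the scheme of CohFT structures on a large state space is not reduced (Corollary~\ref{cor:operadic}).

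\medskip

\paragraph*{\bf What remains open}
We do not determine the space of realisable classes. All classes are realisable in genus $0$ and $1$ (Corollary~\ref{cor:low}), but our method does not decide whether $[\Bb_{2,10}]$ is. We also do not know whether the vectors $w_j$ of Theorem~\ref{thm:equations} may be odd.

\medskip

\paragraph*{\bf Conventions}
We work over $\CC$, with $\mathbb{Z}/2$-graded vector spaces and the Koszul sign rule. The symbol $\pm$ denotes a sign which depends only on parities. A \emph{ring} is an ordinary commutative $\CC$-algebra, without odd part. Moduli spaces are stacks and their cohomology has complex coefficients. We identify the homology and the cohomology of $\Mb_{g,n}$ by Poincar\'e duality, which preserves parity. We write $\boxtimes$ for the external product of cohomology classes.

\section{Gebras over modular operads}

This section is purely algebraic. After fixing the definitions, we determine the operations seen by gebras over Artin rings and by gebras with finitely many non-zero operations. We then give a criterion for an operation to vanish on all gebras over a field.

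\subsection{Modular calculus}

A \emph{modular operad} \cite{GK98} is a collection of $\Sy_n$-modules $\cP(g,n)$, for $2g-2+n>0$, with even \emph{compositions} and \emph{contractions}
\[\circ_{i,j}\colon\cP(g,n)\otimes\cP(g',n')\to\cP(g+g',n+n'-2),\qquad \xi_{i,j}\colon\cP(g,n)\to\cP(g+1,n-2).\]
The axioms say that a connected graph with vertices labelled by $\cP$ has a composite, which does not depend on the order in which its edges are collapsed. We write $\xi$ for the contraction of the last two legs. The \emph{weight} of $\cP(g,n)$ is $2g-2+n$. It is additive under compositions and preserved by contractions. We always assume that each $\cP(g,n)$ is finite dimensional.

\begin{definition}[Metric gebra]
Let $V$ be a finite dimensional space with an even non-degenerate graded symmetric form $\eta$, and let $K$ be a ring. A \emph{metric $\cP$-gebra} structure on $V$ over $K$ is a family of even equivariant linear maps
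\[\Omega\colon\cP(g,n)\to\Hom(V^{\otimes n},K)\]
which send compositions and contractions to the insertion of the bivector $\eta^{-1}$. It is \emph{finite} if it vanishes on $\cP(g,n)$ for all but finitely many $(g,n)$. When no ring is mentioned, $K=\CC$.
\end{definition}

\begin{definition}[Underlying properad]
The \emph{underlying properad} $\vec{\cP}$ has $\bigoplus_g\cP(g,m+n)$ as its space of operations with $m$ outputs and $n$ inputs, with a unit adjoined. One composes along a directed graph by forgetting its directions. A \emph{$\vec{\cP}$-gebra} is a morphism of properads $\vec{\cP}\to\mathrm{End}_A$, where $A$ is a space of any dimension over a field containing $\CC$.
\end{definition}

A metric gebra over a field $K$ gives a $\vec{\cP}$-gebra on $V\otimes K$, by using $\eta$ to turn arguments into outputs.

\subsection{Infinitesimal gebras}

The next statement is an instance of a method from invariant theory which goes back to Procesi. See \cite[Section~7]{DM19} for a version for wheeled props.

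\begin{proposition}\label{prop:Artin}
Let $n\geqslant 1$ and let $V=V_0\oplus V_1$ have both components of sufficiently large dimension. There is a metric $\cP$-gebra structure on $V$, over a local Artin ring, which is injective on $\cP(g,n)$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the polynomial ring on the even part of $\bigoplus_{h,r}\cP(h,r)\otimes_{\Sy_r}V^{\otimes r}$, graded by the weight. We read a generator $p\otimes v$ as the scalar $\Omega(p)(v)$. The axioms for compositions and contractions generate a homogeneous ideal $J$, and $\Lambda/J$ is the coordinate ring of the scheme of metric gebra structures on $V$. Put $w=2g-2+n$. We consider the induced structure over the local Artin ring $\Lambda/(J+\Lambda_{>w})$.

\medskip

The reductive group $G=\mathrm{O}(V_0)\times\mathrm{Sp}(V_1)$ acts on $\Lambda$ and preserves $J$. Write $\eta^{-1}=C_0+C_1$ with $C_i\in V_i^{\otimes 2}$. Consider graphs of total weight $w$ with $n$ legs, with vertices labelled by homogeneous elements of $\cP$, and with edges and legs coloured by $0$ or $1$. They need not be connected, and two legs may be joined by a strand without vertices. We call a colouring \emph{admissible} if, at each vertex, the sum of the colours of the flags has the parity of the label.

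Such a graph defines an equivariant map $V^{\otimes n}\to\Lambda_w$: one puts $C_i$ on each edge of colour $i$ and the projection to $V_i$ on each leg of colour $i$. At most $3w+n$ tensor factors $V$ are involved. So, for $V$ large, the two fundamental theorems of invariant theory identify $\Hom_G(V^{\otimes n},\Lambda_w)$ with the space of admissibly coloured labelled graphs. By complete reducibility and the first fundamental theorem, its subspace $\Hom_G(V^{\otimes n},J_w)$ is spanned by the elements
\begin{equation}\label{eq:rel}
\Gamma/e\ -\sum_{\text{admissible colours of }e}\Gamma,
\end{equation}
where $e$ is an edge of $\Gamma$ and $\Gamma/e$ is admissibly coloured.

\medskip

Let $p\in\cP(g,n)$ be homogeneous and act by zero. Since $n\geqslant 1$, the corolla labelled by $p$ has an admissible colouring. This coloured corolla lies in $\Hom_G(V^{\otimes n},J_w)$. Define a linear map $\lambda$ to $\cP(g,n)$ by sending a connected graph $\Gamma$ to $2^{-b_1(\Gamma)}$ times its composite, and the other graphs to zero.

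If $e$ is not a loop, exactly one of its colours is admissible and $b_1(\Gamma)=b_1(\Gamma/e)$. If $e$ is a loop, both colours are admissible and $b_1(\Gamma)=b_1(\Gamma/e)+1$. So $\lambda$ vanishes on \eqref{eq:rel}. It sends the corolla to $p$, hence $p=0$.
\end{proof}

\subsection{Finite gebras}

\begin{theorem}\label{thm:finite}
Every finite metric $\cP$-gebra vanishes on the image of $\xi\colon\cP(g-1,n+2)\to\cP(g,n)$. Conversely, for $n\geqslant 1$, there is a finite metric $\cP$-gebra whose kernel on $\cP(g,n)$ is exactly this image.
\end{theorem}

\begin{proof}
Let $\Omega$ be finite. Let $p\in\cP(g-1,n+2)$ and $v_1,\ldots,v_n\in V$ be homogeneous. The bilinear form $\Omega(p)(v_1,\ldots,v_n,-,-)$ corresponds to an endomorphism $Z$ of $V$. The matrix coefficients of $Z^N$ are values of the composite of a chain of $N$ copies of $p$. This composite has weight $N(2g-2+n)$, so $Z$ is nilpotent. Hence
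\[\Omega(\xi p)(v_1,\ldots,v_n)=\pm\,\mathrm{str}\,Z=0.\]

For the converse, let $\mathcal{T}(h,r)$ be the cokernel of $\xi\colon\cP(h-1,r+2)\to\cP(h,r)$. Composing with a contraction gives a contraction. So $\mathcal{T}$ is a quotient modular operad of $\cP$ in which all contractions vanish. Singling out one leg as the output, we get an operad without unit $\mathcal{O}(r)=\bigoplus_h\mathcal{T}(h,r+1)$.

Grade the free $\mathcal{O}$-algebra on even generators $x_1,\ldots,x_{n-1}$ as follows: the generators have degree $1$, and an operation of genus $h$ adds $2h$ to the sum of the degrees of its arguments. By stability, all degrees are positive. Let $F$ be the quotient by the part of degree greater than $2g+n-1$. It is finite dimensional.

\medskip

Put $V=F\oplus F^*$, with its canonical pairing. For $p\in\cP(h,r)$, we define $\Omega(p)$ on arguments taken in $F$ or $F^*$. It is zero unless exactly one argument $\varphi$ lies in $F^*$. In that case, we take the corresponding leg as the output, apply $p$ to the other arguments, and evaluate $\varphi$ on the result. This is equivariant, and it vanishes in large weight.

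Each term of $\eta^{-1}$ has one factor in $F$ and one in $F^*$. When we insert it between $\Omega(p)$ and $\Omega(p')$, one of them receives its argument in $F^*$ from the edge, and the other must receive it from a leg. The result is therefore zero unless exactly one leg carries an element of $F^*$. In that case, the sum over a basis of $F$ composes the two operations. This is the axiom for compositions.

When we insert $\eta^{-1}$ in two legs of $\Omega(p)$, all the other arguments must lie in $F$. We obtain the sum of the supertraces of two endomorphisms of $F$. They raise the degree by at least $2h+r-2>0$, so the sum is zero. This is the axiom for contractions, since $\Omega(\xi p)=0$.

\medskip

Finally, for $p\in\cP(g,n)$, the element $p(x_1,\ldots,x_{n-1})$ has degree $2g+n-1$. It vanishes in $F$ only if $p$ vanishes in $\mathcal{T}(g,n)$.
\end{proof}

\subsection{The trace obstruction}

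Gebras which are not finite usually have many non-zero traces. Some traces are nevertheless forced to vanish by the relations of $\cP$.

\begin{definition}[Square-zero subspace]
A subspace $S\subset\cP(h,k)$, concentrated in one parity, is \emph{square-zero} if $s\circ_{i,j}s=0$ for all $s\in S$ and all $i,j$.
\end{definition}

For $s,s'\in\cP(h,k)$ and $1\leqslant r\leqslant k$, we denote by
\[\langle s,s'\rangle_r\in\cP(2h+r-1,\,2k-2r)\]
the composite of the graph with two vertices in which the $i$-th leg of $s$ is glued to the $i$-th leg of $s'$, for $i=1,\ldots,r$.

\begin{theorem}\label{thm:trace}
Let $S$ be square-zero, let $s,s'\in S$, and let $r\geqslant 2$. The operation $\langle s,s'\rangle_r$ vanishes on every $\vec{\cP}$-gebra, for every splitting of its legs into inputs and outputs. It also vanishes on every metric $\cP$-gebra over a reduced ring.
\end{theorem}

\begin{proof}
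A reduced ring embeds in a product of fields, so the second assertion follows from the first. Let $A$ be a $\vec{\cP}$-gebra. We direct the $r$ edges from $s$ to $s'$. An operation vanishes if all its matrix coefficients do, so we fix homogeneous vectors at the inputs and homogeneous linear forms at the outputs.

The first vertex then produces a tensor in $A^{\otimes r}$. Expanding its last $r-2$ factors in a homogeneous basis of $A$ writes our matrix coefficient as a finite sum of matrix coefficients of $\langle s,s'\rangle_2$. So we may assume $r=2$.

\medskip

We keep the vectors and the linear forms fixed and let the labels vary. An element $x\in S$ placed at the first vertex gives a tensor $\sum t'\otimes t''\in A\otimes A$. Placed at the second vertex, it gives a bilinear form $b$ on $A$. We view them as maps
\[u(x)\colon A^*\to A,\quad\varphi\mapsto\sum\pm\,\varphi(t'')\,t',\qquad\qquad v(x)\colon A\to A^*,\quad a\mapsto b(a,-).\]
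Both depend linearly on $x$, and $u(x)$ has finite rank. The number to be computed is, up to sign, the supertrace of the homogeneous finite rank operator $Z=u(s)v(s')$.

The matrix coefficients of $v(x)u(x)$ and of $u(x)v(x)$ are, up to sign, matrix coefficients of $x\circ_{1,1}x$ and of $x\circ_{2,2}x$ respectively. Hence
\[v(x)u(x)=0\quad\text{and}\quad u(x)v(x)=0\qquad\text{for all }x\in S.\]
Applying the first identity to $s$, $s'$, and $s+s'$ gives $v(s')u(s)=-v(s)u(s')$. Therefore
\[Z^2=u(s)\,v(s')u(s)\,v(s')=-\,u(s)v(s)\,u(s')v(s')=0.\]
The supertrace of $Z$ can be computed on its image, where $Z$ vanishes.
\end{proof}

\begin{remark}
Nilpotent endomorphisms with non-zero trace are a classical obstruction to mapping a tensor category to an abelian one, see \cite[Section~5]{Del07}. The content of the next section is that this obstruction occurs in the homology of the moduli spaces of curves.
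\end{remark}

\section{Realisation of classes on moduli spaces of curves}

The spaces $\DM(g,n)=H_*(\Mb_{g,n})$ form a modular operad, whose structure maps are the pushforwards along the gluing morphisms. A \emph{CohFT} is a metric $\DM$-gebra. Equivalently, it is a family of classes $\Omega_{g,n}(v_1,\ldots,v_n)\in H^*(\Mb_{g,n})\otimes K$ satisfying the symmetry and gluing axioms, with
\[\Omega(\alpha)(v_1,\ldots,v_n)=\int_{\Mb_{g,n}}\alpha\cdot\Omega_{g,n}(v_1,\ldots,v_n).\]
A \emph{unit} is an even vector $\one$ such that $\Omega_{0,3}(v,v',\one)=\eta(v,v')$ and such that inserting $\one$ amounts to pulling back along the forgetful map.

\medskip

We first construct realisable classes. We then apply Theorem~\ref{thm:trace} to cusp forms and intersect the result with bielliptic loci. The universal equations are derived in the last subsection.

\subsection{Realisable classes}

\begin{definition}[Realisable class]
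A \emph{value} of a CohFT is an element of the image of one of the linear maps $\Omega_{g,n}$. A class is \emph{realisable} if it is a linear combination of values of CohFTs over $\CC$.
\end{definition}

Requiring a unit does not change this notion. The construction below is the one used in \cite[Section~1]{PZ19} for classes which vanish on the boundary.

\begin{lemma}\label{lem:unit}
Every value of a CohFT is a value of a CohFT with unit.
\end{lemma}

\begin{proof}
Let $\Omega$ be a CohFT on $W$. Let $V=\CC\one\oplus W\oplus\CC\mathbf{p}$, where $\one,\mathbf{p}$ is an even hyperbolic pair. It is a Frobenius algebra with unit $\one$, with $ww'=\eta(w,w')\mathbf{p}$, and with $W\mathbf{p}=\mathbf{p}^2=0$. Let $\theta$ be its topological field theory. Up to permutation, its only non-zero values on arguments in $\{\one,\mathbf{p}\}\cup W$ are among
\[\theta_{0,n}(\mathbf{p},\one,\ldots,\one)=1,\qquad\theta_{0,n}(w,w',\one,\ldots,\one)=\eta(w,w'),\qquad\theta_{1,n}(\one,\ldots,\one)=\mathrm{sdim}\,V.\]
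Let $\pi$ forget the points which carry $\one$. When $2g-2+j>0$, put
\[\Omega'_{g,n}(w_1,\ldots,w_j,\one,\ldots,\one)=\pi^*\Omega_{g,j}(w_1,\ldots,w_j),\]
and extend by symmetry. Let $\Omega'$ be zero when $(g,j)$ is unstable or when an argument is $\mathbf{p}$. We claim that $\theta+\Omega'$ is a CohFT with unit. Only the gluing axioms need a proof.

\medskip

The axiom for a non-separating node holds for $\Omega'$. Indeed, $\Omega'$ kills the terms of $\eta^{-1}$ which involve $\mathbf{p}$, and $(g,j)$ is stable if and only if $(g-1,j+2)$ is.

For a separating node, we have to show that the restriction of $\Omega'$ is $\Omega'\cdot\Omega'+\Omega'\cdot\theta+\theta\cdot\Omega'$, where the dot inserts $\eta^{-1}$. A mixed term is non-zero only if $\theta$ receives $\mathbf{p}$ or a vector of $W$ from the node. Its side then has genus $0$, and its markings carry no $\mathbf{p}$ and at most one vector of $W$. In particular, all terms vanish if $\mathbf{p}$ is an argument or if $(g,j)$ is unstable.

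In the other cases, the sides just described are exactly those contracted by $\pi$. If one side is contracted, the corresponding mixed term is the restriction of $\Omega'$ and the two other terms vanish. If no side is contracted, the identity is the pullback of the axiom for $\Omega$.
\end{proof}

\begin{theorem}\label{thm:positive}
Let $n\geqslant 1$. Every class in $H^*(\Mb_{g,n})$ whose pullback to $\Mb_{g-1,n+2}$ vanishes is a value of a CohFT with unit. In particular, this holds for every multiple of $\lambda_g$.
\end{theorem}

\begin{proof}
The image of $\Omega_{g,n}$ is the annihilator of the kernel of $\Omega$ on $\DM(g,n)$. For the theory given by Theorem~\ref{thm:finite}, it is the kernel of the pullback to $\Mb_{g-1,n+2}$. We conclude with Lemma~\ref{lem:unit}. The class $\lambda_g$ vanishes on $\Mb_{g-1,n+2}$, where the Hodge bundle has a trivial quotient.
\end{proof}

The following fact is probably known to experts. We include it to locate the range in which realisation can fail.

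\begin{proposition}\label{prop:taut}
Every tautological class is realisable.
\end{proposition}

\begin{proof}
Let $E$ be the span of the values of the CohFTs with even state space. If a family of such theories depends polynomially on a parameter for each $(g,n)$, the coefficients of its values lie in $E$. The rank one theories $\exp(\sum t_a\kappa_a)$ show that $E$ contains the monomials in the $\kappa$ classes.

For $a,b\in V$, let $r$ be the self-adjoint endomorphism corresponding to the bivector $\hat r=a\otimes b+b\otimes a$. Givental's action of $\exp(trz)$, see \cite[Section~2]{PPZ15}, gives a polynomial family of theories. Its derivative at $t=0$ is
\[-\sum_i\psi_i\,\Omega(\ldots,rv_i,\ldots)+\tfrac12\,\xi_*\Omega(v,\hat r)+\tfrac12\sum_\phi\phi_*(\Omega\boxtimes\Omega)(v,\hat r),\]
where $\phi$ runs over the separating gluing maps with ordered factors.

First, add to $\Omega$ the zero theory on a hyperbolic pair $a,a^*$, and take $v_i=a^*$. Only the term $-\psi_i\,\Omega(\ldots,b,\ldots)$ remains, so $E$ is stable under multiplication by $\psi$ classes.

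Next, take $\Omega=\Omega'\oplus\Omega''$ with $a\in V'$ and $b\in V''$. The middle term vanishes, so
\[\sum_h\phi_*\big(\Omega'_h(v',a)\boxtimes\Omega''_{g-h}(v'',b)\big)\in E.\]
Multiplying $\Omega'$ by $t^w$ in weight $w$ gives another theory, and this separates the values of $h$. So $E$ is stable under separating gluings. The formula now shows that it is stable under $\xi_*$. It therefore contains the decorated strata classes, which span the tautological ring \cite[Appendix~A]{GP03}.
\end{proof}

\begin{corollary}\label{cor:low}
Every class on $\Mb_{0,n}$ or $\Mb_{1,n}$ is realisable.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:positive} covers genus $0$. It also covers the odd classes in genus $1$, since $\Mb_{0,n+2}$ has no odd cohomology. The even classes in genus $1$ are tautological \cite{Pet14}.
\end{proof}

\subsection{Cusp classes and bielliptic loci}\label{subsec:cusp}

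Let $f$ be a normalised cuspidal eigenform of weight $k+1$ for $\mathrm{SL}_2(\mathbb{Z})$. Such a form exists exactly when $k+1$ is $12$ or an even number at least $16$. Put $X=\Mb_{1,k}$, which has dimension $k$. The form $f$ defines a non-zero holomorphic $k$-form $\omega_f$ on $X$, see \cite[Section~2]{FP13}. We put
\[S_f=\CC\,\omega_f\oplus\CC\,\overline{\omega}_f\subset H^k(X)\cong\DM(1,k).\]
For reasons of Hodge type, $\omega_f$ and $\overline{\omega}_f$ vanish on every proper closed substack of $X$, and their products with divisor classes are zero. In particular, they come from $H^k_c(\M_{1,k})$.

\begin{proposition}\label{prop:cusp}
The subspace $S_f\subset\DM(1,k)$ is square-zero.
\end{proposition}

We postpone the proof to Appendix~\ref{app}. It relies on Petersen's computation of the cohomology of local systems in genus $2$.

\medskip

Let $g\geqslant 2$ and $m\geqslant 0$ satisfy $g+m=k+1$. Let $\iota\colon X\times X\to\Mb_{g,2m}$ glue the $i$-th points of the two curves, for $i\leqslant g-1$. The remaining points $x_1,\ldots,x_m$ of the first curve and $y_1,\ldots,y_m$ of the second are the markings. We consider the class
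\[\alpha_{f,g}=\iota_*(\omega_f\boxtimes\overline{\omega}_f)=\pm\langle\omega_f,\overline{\omega}_f\rangle_{g-1}\in H^*(\Mb_{g,2m}).\]
Recall that $\Bb_{g,m}$ is the closure of the locus of smooth curves with an involution which exchanges $x_i$ and $y_i$ for all $i$ and whose quotient has genus $1$. It has dimension $2g-2+m$, hence codimension $k$.

The next proposition is essentially the computation of \cite{GP03,vZ18,ACC24}. We give a direct proof.

\begin{proposition}\label{prop:pairing}
We have $\int\alpha_{f,g}\cdot[\Bb_{g,m}]\neq 0$. On the other hand, $\int\alpha_{f,g}\cdot\gamma=0$ for every class $\gamma$ which vanishes on $\M_{g,2m}$.
\end{proposition}

\begin{proof}
We first show that the diagonal is the only irreducible component of $\iota^{-1}(\Bb_{g,m})$ which dominates both factors.

\medskip

Automorphisms of stable curves extend under specialisation, and their characters on the Hodge bundle are locally constant. So every curve $C$ in $\Bb_{g,m}$ has an involution $\tau$ which exchanges $x_i$ and $y_i$ and satisfies $\dim H^0(C,\omega_C)^\tau=1$.

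Let $C=E\cup E'$ be a general point of a component which dominates both factors. Then $E$ and $E'$ are smooth, and neither has a non-trivial automorphism preserving its set of $k$ special points. Since $\tau$ is not the identity, it exchanges $E$ and $E'$. Let $\sigma$ be the involution that it induces on the $g-1$ nodes. Taking residues on $E$ gives an exact sequence
\[0\to H^0(E,\omega_E)\oplus H^0(E',\omega_{E'})\to H^0(C,\omega_C)\to\Big\{(c_i)\in\CC^{g-1}\ \Big|\ \sum c_i=0\Big\}\to 0.\]
The invariants of the left-hand term have dimension $1$. On the right-hand term, $\tau$ acts by $(c_i)\mapsto(-c_{\sigma(i)})$, so the dimension of the invariants is the number of transpositions of $\sigma$. Hence $\sigma$ is the identity, and $\tau$ is an isomorphism of pointed curves $E\cong E'$.

Conversely, consider two copies of a smooth pointed curve, glued by $\iota$, with the involution which exchanges them. It exchanges the two branches of each node $zz'=t$, so it fixes all the smoothing parameters $t$. Its fixed locus in the deformation space therefore contains smooth curves. Their quotients have genus $1$ by the above count. So the diagonal is contained in $\iota^{-1}(\Bb_{g,m})$, and it is an irreducible component.

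\medskip

The diagonal has the expected dimension $k$. So $\iota^*[\Bb_{g,m}]$ is the sum of a positive multiple of the diagonal \cite[Proposition~7.1]{Ful98} and of a cycle supported on the other components. Each of these maps to a proper closed substack of one of the factors, where $\omega_f$ and $\overline{\omega}_f$ vanish. Hence
\[\int\alpha_{f,g}\cdot[\Bb_{g,m}]=c\int_X\omega_f\wedge\overline{\omega}_f\neq 0,\qquad\text{with }c>0.\]

A class $\gamma$ which vanishes on $\M_{g,2m}$ is a sum of pushforwards along the gluing maps of the boundary divisors \cite[Corollaire~8.2.8]{Del74}. By the excess intersection formula \cite[Appendix~A]{GP03}, $\iota^*\gamma$ is a sum of pushforwards from boundary strata of $X\times X$ and of multiples of $\psi$ classes. The product of $\omega_f\boxtimes\overline{\omega}_f$ with each of these is zero.
\end{proof}

\begin{theorem}\label{thm:bielliptic}
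Let $g\geqslant 3$ and $m\geqslant 0$ be such that $g+m$ is equal to $12$ or is an even number at least $16$. The class $[\Bb_{g,m}]$ is not realisable. Its restriction to $\M_{g,2m}$ is not the restriction of a realisable class either.
\end{theorem}

\begin{proof}
Choose an eigenform $f$ of weight $g+m$. Since $g-1\geqslant 2$, Proposition~\ref{prop:cusp} and Theorem~\ref{thm:trace} give
\begin{equation}\label{eq:vanishing}
\int_{\Mb_{g,2m}}\alpha_{f,g}\cdot\Omega_{g,2m}(v_1,\ldots,v_{2m})=0
\end{equation}
for every CohFT over a reduced ring. By Proposition~\ref{prop:pairing}, the linear form $\int\alpha_{f,g}\cdot(-)$ also vanishes on the kernel of the restriction to $\M_{g,2m}$, but not on $[\Bb_{g,m}]$.
\end{proof}

\begin{corollary}\label{cor:operadic}\leavevmode
\begin{enumerate}
\item There is a non-zero operation of genus $3$ with $18$ legs which vanishes on every gebra over the properad $\overrightarrow{\DM}$, of finite or infinite dimension.
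\item If $V_0$ and $V_1$ have sufficiently large dimension, the scheme of CohFT structures on $V_0\oplus V_1$ is not reduced.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\Delta$ be the eigenform of weight $12$. The operation $\alpha_{\Delta,3}$ is non-zero by Proposition~\ref{prop:pairing}, and it vanishes on all gebras by Theorem~\ref{thm:trace}. Its matrix coefficients are functions on the scheme of CohFT structures. They are nilpotent by \eqref{eq:vanishing}, and they are not all zero by Proposition~\ref{prop:Artin}.
\end{proof}

\begin{remark}
The homology of a homotopy gebra is a gebra. So $\alpha_{\Delta,3}$ acts by zero on $H(A)$ for every Maurer--Cartan element of the convolution algebra \cite{CV25} attached to a chain complex $A$ and to a cobar resolution of $\overrightarrow{\DM}$.
\end{remark}

\subsection{Universal equations}

\begin{theorem}\label{thm:equations}
For all $g\geqslant 3$ and $n\geqslant 0$ with $2g+n\geqslant 24$, there is a non-zero tautological class $\alpha\in H^*(\Mb_{g,n})$ such that
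\[\int_{\Mb_{g,n+l}}\pi^*\alpha\cdot\psi_{n+1}^{a_1}\cdots\psi_{n+l}^{a_l}\cdot\Omega_{g,n+l}(v_1,\ldots,v_n,w_1,\ldots,w_l)=0\]
for every CohFT $\Omega$ over a reduced ring, all $l,a_1,\ldots,a_l\geqslant 0$, all vectors $v_i$, and all even vectors $w_j$. Here $\pi$ forgets the last $l$ points.
\end{theorem}

\begin{proof}
Let $N_{g,n}$ be the space of tautological classes which act by zero on every CohFT over a reduced ring. These spaces are stable under composition with tautological classes.

\medskip

We first show that every $\alpha\in N_{g,n}$ satisfies the stated equations. Let $\Omega$ be defined over a reduced ring $K$, and put $T(z)=\sum_jt_jw_jz^{a_j}$. Since the $w_j$ are even, the translation formula
\[\Omega^T_{g,n}(v_1,\ldots,v_n)=\sum_{q\geqslant 0}\frac{1}{q!}\,\pi_*\,\Omega_{g,n+q}\big(v_1,\ldots,v_n,T(\psi_{n+1}),\ldots,T(\psi_{n+q})\big)\]
defines a CohFT over the reduced ring $K[[t_1,\ldots,t_l]]$. As in \cite[Section~2]{PPZ15}, the gluing axioms hold because the pullback of a boundary divisor under $\pi$ is the sum over all distributions of the forgotten points. The equation is the coefficient of $t_1\cdots t_l$ in $\Omega^T(\alpha)=0$.

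\medskip

It remains to show that $N_{g,n}\neq 0$. Like Canning \cite{Can24}, we start from genus $2$, glue pairs of points, and attach tails. Write $\alpha_g=\alpha_{\Delta,g}$ for $2\leqslant g\leqslant 12$. The class $\alpha_2$ lies in $H^{24}(\Mb_{2,20})$. This group is tautological by \cite{PT14} and \cite[Theorem~3.8]{Pet16}. So its contractions $\alpha_g$ are tautological. By \eqref{eq:vanishing} and Proposition~\ref{prop:pairing}, $\alpha_g$ is a non-zero element of $N_{g,24-2g}$ for $3\leqslant g\leqslant 12$.

For $n\geqslant 1$, composition with $\Mb_{0,3}$ is the pushforward along a section of a forgetful map. So it embeds $N_{g,n}$ in $N_{g,n+1}$. We are left with the pairs $(g,1)$ for $g\geqslant 12$ and $(g,0)$ for $g\geqslant 13$.

\medskip

If $n=1$, put $Y=\Mb_{g-11,1}$. If $n=0$, put $Y=\Mb_{h_1,1}\times\Mb_{h_2,1}$, with $h_1+h_2=g-11$ and $|h_1-h_2|\leqslant 1$. Let $\phi\colon\Mb_{11,2}\times Y\to\Mb_{g,n}$ attach these tails. Then $\phi_*(\alpha_{11}\boxtimes 1)$ lies in $N_{g,n}$, and we show that it is not zero.

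Let $U\subset\Mb_{11,2}$ be the open substack of curves without separating node. The class $\alpha_{11}$ comes from $H^*_c(U)$, because $\iota$ maps $\M_{1,11}\times\M_{1,11}$ to $U$.

We claim that a curve in $\phi(U\times Y)$ has only one decomposition of the form prescribed by $\phi$, up to the exchange of the two tails. Indeed, a side of a separating node either lies in one of the attached tails, or contains the central curve together with the marking or the other tail. In the second case, it is marked or its genus is too large, so it cannot serve as a tail. In the first case, it is the whole tail or has strictly smaller genus, by stability. Comparing genera proves the claim.

\medskip

Hence $U\times Y$ is the preimage of an open substack of $\Mb_{g,n}$. Over this substack, $\phi$ is a closed immersion, except when $n=0$ and $h_1=h_2$, where it is an \'etale double cover of its image. The self-intersection formula gives
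\[\phi^*\phi_*(\alpha_{11}\boxtimes 1)=(\alpha'\boxtimes 1)\cdot\prod_{\text{new nodes}}(-\psi-\psi').\]
Here $\alpha'=\alpha_{11}$ in the first case. In the second case, $\alpha'$ is the sum of $\alpha_{11}$ and of its image under the exchange of the two markings. Since $\Bb_{11,1}$ is invariant under this exchange, $\alpha'\neq 0$ by Proposition~\ref{prop:pairing}. The K\"unneth component of degree $2$ on each tail is $-\alpha'\boxtimes\psi$ or $\alpha'\boxtimes\psi\boxtimes\psi$. It is not zero, since $\psi\neq 0$ on $\Mb_{h,1}$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:cusp}}\label{app}

We keep the notation of Section~\ref{subsec:cusp} and put $n=2k-2$. We show that $\Mb_{2,n}$ has no holomorphic $2k$-form, which accounts for the elements $\omega_f$ and $\overline{\omega}_f$ of $S_f$. The Galois action then extends the relation to the whole plane. We fix a prime $\ell$ and an isomorphism $\CC\cong\overline{\QQ}_\ell$, and we use the following known results.

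\begin{enumerate}
\item[(a)] The plane $S_f$ is a Galois submodule of the \'etale cohomology of $X$. It is the representation $\rho_f$ attached to $f$, and $\rho_f^\vee\cong\rho_f(k)$. See \cite{Del71}, \cite[Section~2]{FP13}, and the appendix of \cite{PZ19}.
\item[(b)] The Zariski closure of the image of $\rho_f$ contains $\mathrm{SL}_2$ \cite{Rib75}. In particular, $\Sym^2\rho_f$ is irreducible.
\item[(c)] The Hodge--Tate weights of $\rho_f$ are $0$ and $k$ \cite{Fal87}. For a smooth projective variety $Z$ over $\QQ$, those of $H^d(Z)$ are the integers $p$ such that $H^{p,d-p}(Z)\neq 0$ \cite{Fal88}.
\item[(d)] Let $\cA_2$ be the moduli stack of principally polarised abelian surfaces, and let $\VV_{a,b}$ be its irreducible symplectic local system of weight $a+b$. If $a+b$ is even and positive, then $H^4_c(\cA_2,\VV_{a,b})$ is a Hodge structure of Tate type \cite[Theorem~2.1 and Remark~2.2]{Pet15}. By duality, so is $H^2(\cA_2,\VV_{a,b})$.
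\end{enumerate}

Let $Z$ be a projective resolution of singularities, over $\QQ$, of the coarse space of $\Mb_{2,n}$. Pullback embeds $H^*(\Mb_{2,n})$ in $H^*(Z)$, compatibly with the Galois action.

\begin{lemma}\label{lem:forms}
We have $H^{2k,0}(Z)=0$.
\end{lemma}

\begin{proof}
Let $\mathcal{C}^n\to\M_2$ be the $n$-th fibre power of the universal curve. It has a dense open substack $U$ in common with $Z$. The restriction $H^{2k}(Z)\to H^{2k}(U)$ is injective on the part of type $(2k,0)$. The restriction $H^{2k}(\mathcal{C}^n)\to H^{2k}(U)$ is surjective in weight $2k$. So it is enough to show that the type $(2k,0)$ does not occur in $H^{2k}(\mathcal{C}^n)$.

The Leray spectral sequence is compatible with mixed Hodge structures \cite{Ara05}. It reduces the question to the groups
\[H^p(\M_2,\VV_{a,b})(-j),\qquad\text{with }j\geqslant 0\text{ and }p+a+b+2j=2k.\]
The Hodge types of $H^p(\M_2,\VV_{a,b})$ have non-negative entries, so we may assume $j=0$. The hyperelliptic involution acts on $\VV_{a,b}$ by $(-1)^{a+b}$, so we may assume that $a+b$ and $p$ are even. The coarse space of $\M_2$ is affine of dimension $3$, which leaves $p=0$ and $p=2$. In both cases $a+b=2k-p>0$, so there is no cohomology for $p=0$.

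The stack $\M_2$ is the complement in $\cA_2$ of the smooth divisor $D$ of products of elliptic curves. This gives an exact sequence
\[H^2(\cA_2,\VV_{a,b})\to H^2(\M_2,\VV_{a,b})\to H^1(D,\VV_{a,b})(-1).\]
The first term is of Tate type by (d). The Hodge types of the last term have positive entries. So the type $(2k,0)$ does not occur in the middle term.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cusp}]
Let $\iota\colon X\times X\to\Mb_{2,n}$ glue the $i$-th point of the first curve to the $j$-th point of the second. Let $Q\subset H^{2k}(X\times X)$ be the span of the classes $s\boxtimes s$, for $s\in S_f$. We have to show that $\iota_*Q=0$. By Poincar\'e duality, this means that the pairing
\[H^{2k}(\Mb_{2,n})\otimes Q\to\overline{\QQ}_\ell(-2k),\qquad\gamma\otimes q\mapsto\int_{X\times X}\iota^*\gamma\cdot q\]
vanishes.

By (a), $Q$ is a Galois submodule isomorphic to $\Sym^2\rho_f$. The pairing is Galois equivariant, since $\iota$ is defined over $\QQ$. It therefore defines a morphism of Galois modules
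\[H^{2k}(\Mb_{2,n})\to Q^\vee(-2k)\cong\Sym^2\rho_f.\]
Suppose that it is not zero. By (b), it is surjective, so $\Sym^2\rho_f$ is a subquotient of $H^{2k}(Z)$. By (c), $2k$ is a Hodge--Tate weight of $\Sym^2\rho_f$, hence $H^{2k,0}(Z)\neq 0$. This contradicts Lemma~\ref{lem:forms}.
\end{proof}

\begin{remark}
For $k=11$, which suffices for Theorem~\ref{thm:equations} and Corollary~\ref{cor:operadic}, there is a shorter argument. The group $H^{24}(\Mb_{2,20})$ is tautological, so the Galois group acts on it by a character. The irreducible three-dimensional representation $Q(-1)$ therefore maps to zero.
\end{remark}

\end{document}
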